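\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Det}{det}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Fuglede--Kadison Determinants and the Sofic Entropy of Nonlinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that the solution set of a nonsingular square system of linear equations over a sofic group, with unknowns in the circle, has entropy $\log\Det f$, where $f$ is the matrix of coefficients. We remove the assumption of linearity. Every continuous equivariant system homotopic to $f$ has entropy at least $\log\Det f$, so the determinant gives the minimum of entropy over the homotopy class. For smooth systems we prove a Ruelle inequality in terms of the Fuglede--Kadison determinant of the derivative. It is attained under a continuity hypothesis, which holds for linear systems and cannot be dropped. These results contain Hayes' formula and upper bound for topological entropy. For coupled lattices of torus maps over any sofic group, with no restriction on the coupling, we obtain analogues of the theorems of Misiurewicz--Przytycki, Ruelle and Pesin.
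\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the relation between entropy and determinants from linear to nonlinear equations. Let $\Gamma$ be a countable group, acting on $(\TT^n)^\Gamma$ by $(gx)(h)=x(g^{-1}h)$, where $\TT=\RR/\ZZ$. A matrix $f=\sum_s f_s s\in M_{m,n}(\ZZ(\Gamma))$ defines an equivariant homomorphism
\[L_f\colon(\TT^n)^\Gamma\to(\TT^m)^\Gamma,\qquad (L_fx)(g)=\sum_s f_s\,x(gs).\]
Its kernel is the algebraic action $X_f$. We write $\lambda(f)\colon\ell^2(\Gamma)^n\to\ell^2(\Gamma)^m$ for left multiplication by $f$. When $\lambda(f)$ is injective, $\Det f$ denotes the Fuglede--Kadison determinant of $|f|$.

The entropy of $X_f$ was computed for $\ZZ^d$ by Lind--Schmidt--Ward \cite{LSW}. Deninger \cite{D1} brought in the Fuglede--Kadison determinant, and Li--Thom \cite{LT} completed the amenable case. For the sofic entropy of Bowen \cite{Bo} and Kerr--Li \cite{KL1}, Hayes \cite[Theorem 1.1]{H1} proved that $h_\Sigma(X_f)$ is finite exactly when $\lambda(f)$ is injective, and that then
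\begin{equation}\label{E:hayes}
h_\Sigma(X_f)\le\log\Det f,\qquad\text{with equality if } m=n.
\end{equation}
He also showed that Haar measure has entropy $\log \Det f$ when $m=n$. The comparison with Haar measure was taken further in \cite{GS,H2}. All of this work concerns actions by automorphisms of a compact group.

Now let $F\colon(\TT^n)^\Gamma\to(\TT^m)^\Gamma$ be \emph{any} continuous equivariant map, and set
\[X_F=F^{-1}(0),\qquad \Phi(x)=F(x)(e).\]
The map $\Phi$ is uniformly close to a map of finitely many coordinates. A map between finite-dimensional tori is the sum of a homomorphism and a map which lifts to Euclidean space. Hence there is a unique $f\in M_{m,n}(\ZZ(\Gamma))$ such that
\[\Phi(x)=\sum_s f_s\,x(s)+\pi(x)\]
for some continuous $\pi\colon(\TT^n)^\Gamma\to\RR^m$. We call $f$ the \emph{linear part} of $F$. The maps with linear part $f$ are those equivariantly homotopic to $L_f$.

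\begin{theorem}\label{T:top}
Let $\Gamma$ be a countable sofic group with sofic approximation $\Sigma$. Let $F$ be continuous and equivariant with linear part $f$, and suppose that $\lambda(f)$ has dense image.

(i): If $m<n$, then $h_\Sigma(X_F)=\infty$.

(ii): If $m=n$, then $X_F$ carries an invariant probability measure $\mu$ with
\[h_\Sigma(X_F)\ge h_{\Sigma,\mu}\ge\log\Det f.\]
Moreover, for every closed invariant set $Y$ and every invariant probability measure $\theta$ on $(\TT^n)^\Gamma$,
\[h_\Sigma(F^{-1}(Y))\ge h_\Sigma(Y)+\log\Det f,\qquad \sup_{F_*\mu=\theta}h_{\Sigma,\mu}\ge h_{\Sigma,\theta}+\log\Det f.\]

(iii): Suppose that $F=L_{b^*}\circ\phi\circ L_b$, where $b\in M_{q,n}(\ZZ(\Gamma))$, $\lambda(b)$ is injective, and $\phi$ is an orientation-preserving homeomorphism of $\TT$ applied in each coordinate. Then $f=b^*b$ and $h_\Sigma(X_F)=\log\Det f$.
\end{theorem}

For $m=n$, dense image is equivalent to injectivity, so (ii) applies to every matrix in Hayes' formula. Together with \eqref{E:hayes} it gives
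\[\log\Det f=\min\{h_\Sigma(X_F): F\text{ is equivariantly homotopic to }L_f\}.\]

The upper bound extends in a different way, with the derivative of $F$ in place of its homotopy class. Call $F$ \emph{smooth} if $\Phi$ is a $C^2$ function of finitely many coordinates. Then $DF(x)$ is a bounded operator $\ell^2(\Gamma)^n\to\ell^2(\Gamma)^m$. For an invariant probability measure $\mu$, define a measure $\nu_\mu$ on $[0,\infty)$ and a number $J(\mu)\in[-\infty,\infty)$ by
\[\int\psi\,d\nu_\mu=\sum_{l=1}^n\int\big\langle\psi(|DF(x)|)\,\delta_e\otimes e_l,\delta_e\otimes e_l\big\rangle\,d\mu(x),\qquad J(\mu)=\int\log t\,d\nu_\mu(t).\]
Thus $J(\mu)$ is the logarithm of the Fuglede--Kadison determinant of $|DF|$ over $L^\infty(\mu)\rtimes\Gamma$. It equals $\log\Det f$ if $F=L_f$ with $\lambda(f)$ injective.

Rescaling $F$ near its zeros changes $J$ without changing $X_F$, so a normalizing constant is needed. The approximation $\Sigma=(\sigma_i\colon\Gamma\to S_{d_i})$ turns $F$ into maps $F_i\colon\TT^{nd_i}\to\TT^{md_i}$ (see Section \ref{S:prelim}). With $\|\cdot\|$ the normalized Euclidean norm, put
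\[\rho_\delta=\limsup_{i\to\infty}\frac1{d_i}\log\frac{\vol\{x\in\TT^{nd_i}:\|F_i(x)\|\le\delta\}}{\vol\{v\in\RR^{nd_i}:\|v\|\le\delta\}},\qquad \rho_\Sigma(F)=\liminf_{\delta\to0}\rho_\delta.\]

\begin{theorem}\label{T:smooth}
Let $\Gamma$ be a countable sofic group with sofic approximation $\Sigma$, and let $F$ be smooth.

(i): Every invariant measure $\mu$ on $X_F$ with $h_{\Sigma,\mu}\neq-\infty$ satisfies
\[h_{\Sigma,\mu}-J(\mu)\le\rho_\Sigma(F).\]

(ii): Suppose that $\rho_\Sigma(F)>-\infty$. Suppose also that $J$, as a function on the invariant measures of $(\TT^n)^\Gamma$, is finite and weak$^*$ continuous at each measure carried by $X_F$. Then equality holds in (i) for some $\mu$.

(iii): If $F=L_f$ and $\lambda(f)$ is injective, then $\rho_\Sigma(F)\le0$, with equality if $m=n$. If $\Gamma$ is amenable, $m=n$ and $F$ preserves Haar measure, then $\rho_\Sigma(F)=0$.
\end{theorem}

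For linear maps $J$ is constant, so \eqref{E:hayes} is a special case of Theorem \ref{T:smooth}, by the variational principle. We do not reprove Hayes' result that the optimal measure can then be taken to be Haar measure.

The main hypotheses cannot be removed. Suppose that $m>n$ and $\lambda(f)$ is injective, and let $Y$ be the $R$-torsion subgroup of $(\TT^m)^\Gamma$. Then $h_\Sigma(Y)=m\log R$, while $L_f^{-1}(Y)=X_{Rf}$ has entropy at most $n\log R+\log\Det f$. So the inequality for preimages in Theorem \ref{T:top}(ii) fails for every such $f$. One would also like Theorem \ref{T:smooth}(ii) without the continuity hypothesis. This is false already for $\Gamma=\ZZ$ (Proposition \ref{P:eight}).

For a large class of equations we can nevertheless prove equality for the natural measures with no continuity hypothesis. Let $\Lambda$ be a sofic group and $T$ a continuous equivariant self-map of $(\TT^n)^\Lambda$, that is, a \emph{coupled map lattice}. Put $\Gamma=\Lambda\times\ZZ$ and $F(x)_t=x_{t+1}-T(x_t)$. Then $X_F$ is the space of two-sided orbits of $T$, and its entropy is the entropy of $T$ per site. A \emph{product approximation} of $\Gamma$ is the product of a sofic approximation $(\Lambda\to S_{c_i})$ with the rotations of $\ZZ/L_i\ZZ$, where $L_i\to\infty$.

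Call a $\Lambda$-invariant measure $\theta$ \emph{nonsingular} if there is a $C$ with the following property: for each neighborhood $\cO$ of $\theta$ and all large $i$, the points of $\TT^{nc_i}$ with empirical measure in $\cO$ have volume at least $e^{-Cc_i}$. By the law of large numbers, Haar measure is nonsingular, as is every invariant product measure whose marginal has bounded density.

\begin{theorem}\label{T:lattice}
Let $T$ be a coupled map lattice with linear part $g$, and let $\beta_g$ be the Brown measure of $g$, of total mass $n$.

(i): For every sofic approximation $\Sigma$ of $\Lambda\times\ZZ$ we have $h_\Sigma(X_F)\ge\int\log^+|z|\,d\beta_g(z)$.

(ii): If $T$ is smooth and $\Sigma$ is a product approximation, then $h_{\Sigma,\mu}\le J(\mu)$ for every invariant measure $\mu$ on $X_F$.

(iii): If in addition the law of $x_0$ under $\mu$ is nonsingular, then $h_{\Sigma,\mu}=J(\mu)$.
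\end{theorem}

When $\Lambda$ is trivial, $J(\mu)$ is the integrated sum of the positive Lyapunov exponents; see Deninger \cite{D2} for this connection. The three parts are then versions, on the torus, of the theorem of Misiurewicz--Przytycki \cite{MP}, Ruelle's inequality \cite{Ru} and Pesin's formula \cite{Pe}. Infinite lattices have mostly been studied for weak couplings of uniformly expanding or hyperbolic maps, as in \cite{BK}. The large-volume limit of the Lyapunov spectrum is discussed by Sinai \cite{Si}. We know of no earlier version of these theorems for general couplings, even for $\Lambda=\ZZ$.

Let us describe the proofs. Following Hayes, we count approximate solutions of $F_i(x)=0$. For Theorem \ref{T:top} we find one solution in each Nielsen root class. For $\Gamma=\ZZ$, the use of Nielsen classes to bound entropy goes back to Ivanov \cite{Iv}. The number of classes is $|\Det\sigma_i(f)|$, which may be too small: Hayes suspected that determinant approximation fails, and Kammeyer \cite{Ka} has given a counterexample. We therefore pass to a large minor first.

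Theorem \ref{T:smooth} compares entropy with volume, in the spirit of the volume lemma of Bowen--Ruelle \cite{BR}. The optimal measure is a zero-noise limit, as in Cowieson--Young \cite{CY}. A general group has no time direction, so unstable manifolds are not available. Instead we refine a cover from scale $r$ to scale $r^{5/4}$, paying only for the singular values of $DF_i$ below $r^{1/4}$. Summed over all scales, the cost is controlled by the part of the integral defining $J$ that lies near zero.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Terminology}

Invariant measures are probability measures. We write $d$ for $d_i$. All spaces $\RR^N$ and $\TT^N$ below have $N\le Kd$, where $K\ge1$ depends only on $F$. We use the norms
\[\|v\|_p=\Big(\frac1d\sum_a|v_a|^p\Big)^{1/p},\qquad\|v\|=\|v\|_2,\]
and the quotient metric on $\TT^N$. The largest size of a subset of $W$ with all distances greater than $\eps$ is $N_\eps(W)$. Thus $W$ is a union of $N_{\eps/2}(W)$ sets of diameter at most $\eps$.

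An integer vector with $\|k\|\le r$ has $\sum_a|k_a|\le r^2d$. Summing $\exp(-\sum_a|k_a|/r)$ over $\ZZ^N$ gives
\begin{equation}\label{E:int}
|\{k\in\ZZ^N:\|k\|\le r\}|\le e^{\kappa(r)d},\qquad\text{where }\kappa(r)=r+K\log\coth\tfrac1{2r}\to0\text{ as }r\to0.
\end{equation}
In particular $\RR^N\to\TT^N$ is at most $e^{\kappa(2r)d}$-to-one on a ball of radius $r$. Let $V_N(\delta)$ be the volume of a ball of radius $\delta$ in $\RR^N$. The formula for this volume gives
\begin{equation}\label{E:ball}
\log\frac{V_{N'}(\delta)}{V_N(\delta)}=(N-N')\Big(\log\frac1\delta+O(1)\Big)\qquad\text{for } d/2\le N'\le N\le Kd.
\end{equation}

The singular values of a matrix $D$ with $N$ columns are the $N$ eigenvalues of $|D|$. The measure $\nu_D$ gives mass $1/d$ to each of them. For a compactly supported finite measure $\nu$ on $[0,\infty)$ put
\[\ell(\nu)=\int\log t\,d\nu(t),\qquad\ell_\eta(\nu)=\frac12\int\log(t^2+\eta^2)\,d\nu(t).\]
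Then $\ell_\eta$ decreases to $\ell$ as $\eta\downarrow0$. Among measures with a common compact support, $\ell_\eta$ is weak$^*$ continuous and so $\ell$ is upper semicontinuous.

\subsection{Sofic Approximations and Spectral Measures}

A sofic approximation is a sequence of maps $\sigma_i\colon\Gamma\to S_{d_i}$, with $d_i\to\infty$, which is asymptotically multiplicative and asymptotically free in the normalized Hamming metric. We may assume that $\sigma_i(e)$ is the identity. For $x\in(\TT^n)^{d}$ and $1\le j\le d$, set
\[x^{(j)}(g)=x(\sigma_i(g)^{-1}j),\qquad P_x=\frac1d\sum_j\delta_{x^{(j)}},\qquad F_i(x)(j)=\Phi(x^{(j)}),\qquad\pi_i(x)(j)=\pi(x^{(j)}).\]
We call $P_x$ the empirical measure of $x$. Note that $F_i=\sigma_i(f)+\pi_i$, where $\sigma_i(f)=\sum_sf_s\otimes\sigma_i(s)$ is an integer matrix. If $P_{x_i}\to\mu$ along a subsequence, then asymptotic multiplicativity shows that $\mu$ is invariant and that $P_{F_i(x_i)}\to F_*\mu$.

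\begin{lemma}\label{L:spec}
Let $F$ be smooth. Then $\mu\mapsto\nu_\mu$ is weak$^*$ continuous. If $P_{x_i}\to\mu$ along a subsequence, then $\nu_{DF_i(x_i)}\to\nu_\mu$ along it.
\end{lemma}

\begin{proof}
The operators involved are uniformly bounded, so it suffices to compare even moments. The moment $\int t^{2k}\,d\nu_\mu$ is the integral against $\mu$ of a continuous function of finitely many coordinates. For all but $o(d)$ values of $j$, the same function evaluated at $x_i^{(j)}$ is the trace of the $j$th diagonal block of $|DF_i(x_i)|^{2k}$.
\end{proof}

In particular $\nu_{\sigma_i(f)}$ converges to the spectral measure $\nu_f$ of $|f|$. If $\lambda(f)$ is injective, then $\ell(\nu_f)=\log\Det f$, and this number is nonnegative by \cite{ES}.

\begin{lemma}\label{L:ui}
Let $\nu_k\to\nu$ be measures with a common compact support, and suppose that $\ell(\nu_k)\to\ell(\nu)>-\infty$. Then
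\[\lim_{\eta\to0}\limsup_{k\to\infty}\int_{[0,\eta]}|\log t|\,d\nu_k(t)=0.\]
\end{lemma}

\begin{proof}
For $\eta<1$ the integral equals $\int_{(\eta,\infty)}\log t\,d\nu_k-\ell(\nu_k)$. The function $1_{(\eta,\infty)}\log t$ is upper semicontinuous. So the limit superior is at most $\int_{[0,\eta]}|\log t|\,d\nu$, which tends to zero with $\eta$.
\end{proof}

\section{Reduction to Approximate Solutions}

For an open set $\cO$ of probability measures on $(\TT^n)^\Gamma$, let $\Omega_i(\cO)=\{x:P_x\in\cO\}$. For a compact set $\cK$ of invariant measures put
\[h(\cO,\eps)=\limsup_{i\to\infty}\frac1{d}\log N_\eps(\Omega_i(\cO)),\qquad h(\cK)=\sup_{\eps>0}\inf_{\cO\supseteq\cK}h(\cO,\eps).\]
The next lemma is a standard reformulation of sofic entropy; compare \cite{Au} and \cite[Section 3]{H1}.

\begin{lemma}\label{L:micro}
We have $h_{\Sigma,\mu}=h(\{\mu\})$ for every invariant measure $\mu$, and $h_\Sigma(Y)=h(\Prob_\Gamma(Y))$ for every closed invariant set $Y$. Moreover $h(\cK)=\sup_{\mu\in\cK}h_{\Sigma,\mu}$.
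\end{lemma}

\begin{proof}
By \cite{KL1,KL2} we may compute entropy with the dynamically generating pseudometric $|x(e)-x'(e)|$. An almost equivariant map $\varphi\colon\{1,\dots,d\}\to Y$ gives a point $x(j)=\varphi(j)(e)$, and $x^{(j)}$ is close to $\varphi(j)$ for most $j$. Conversely, if $P_x$ is close to $\Prob_\Gamma(Y)$, then choosing $\varphi(j)\in Y$ nearest to $x^{(j)}$ gives an almost equivariant map. Both constructions change distances and empirical measures by arbitrarily small amounts. This proves the first two assertions.

For the last, fix $\eps$ and a number $c>\sup_{\mu\in\cK}h_{\Sigma,\mu}$. Cover $\cK$ by finitely many open sets $\cO$ with $h(\cO,\eps)<c$, and use that $N_\eps$ is subadditive under unions.
\end{proof}

\begin{lemma}\label{L:local}
Let $w_i$ be finite measures on $\TT^{nd_i}$ with $c=\limsup\frac1d\log w_i(\TT^{nd})>-\infty$. There is an invariant measure $\mu$ such that $\limsup\frac1d\log w_i(\Omega_i(\cO))=c$ for every neighborhood $\cO$ of $\mu$. If the $w_i$ are eventually carried by $\{\|F_i\|\le\delta\}$, then $\int|\Phi|^2\,d\mu\le\delta^2$.
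\end{lemma}

\begin{proof}
If no probability measure had the stated property, finitely many open sets with smaller growth rate would cover the compact space of all probability measures. This is impossible. The measure $\mu$ so found is a limit of empirical measures of points in the supports of the $w_i$. It is therefore invariant, and the last claim follows from $\int|\Phi|^2\,dP_x=\|F_i(x)\|^2$.
\end{proof}

\section{Determinants and Topological Entropy}

\subsection{The Lower Bound in a Homotopy Class}

\begin{lemma}\label{L:minor}
Suppose that $\lambda(f)$ has dense image. Then $\sigma_i(f)$ has an invertible square submatrix $A_i$ of size $(m-o(1))d$. If $m=n$, we can also arrange that $\liminf\frac1d\log|\Det A_i|\ge\log\Det f$.
\end{lemma}

\begin{proof}
Dense image means that $\nu_f((0,\infty))=m$. Fix $\eta\in(0,1)$ with $\nu_f(\{\eta\})=0$, and let $s_1,\dots,s_k$ be the singular values of $\sigma_i(f)$ exceeding $\eta$. Then
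\[\frac kd\to\nu_f((\eta,\infty)),\qquad\frac1d\log(s_1\cdots s_k)\to\int_{(\eta,\infty)}\log t\,d\nu_f(t).\]
By the Cauchy--Binet formula, the sum of the squares of the $k\times k$ minors is the $k$th elementary symmetric function of the squared singular values. This is at least $(s_1\cdots s_k)^2$, so some minor is nonzero.

If $m=n$, some minor has absolute value at least $s_1\cdots s_k/\binom{nd}{k}$. The integral above is at least $\log\Det f$, and $\lim_i\frac1d\log\binom{nd}{k}$ tends to zero with $\eta$. Now let $\eta\to0$ sufficiently slowly with $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:top}(i) and (ii)]
For each $\gamma>0$, continuity of $\pi$ gives a finite set $S\subseteq\Gamma$ and a constant $C$ with
\[|\pi(x)-\pi(x')|^2\le\gamma+C\sum_{s\in S}|x(s)-x'(s)|^2.\]
Since the $\sigma_i(s)$ are permutations, there is a function $\omega$, independent of $i$ and with $\omega(\eps)\to0$ as $\eps\to0$, such that
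\begin{equation}\label{E:mod}
\|\sigma_i(f)\Delta+\pi_i(x+\Delta)-\pi_i(x)\|\le\omega(\eps)\qquad\text{whenever }\|\Delta\|\le\eps.
\end{equation}

Let $A=A_i$ be as in Lemma \ref{L:minor}, with row set $P$ and column set $Q$. Prescribe the coordinates of $x\in\RR^{nd}$ outside $Q$, and fix $v\in\RR^P$. The equation
\begin{equation}\label{E:solve}
(\sigma_i(f)x+\pi_i(x))_P=v
\end{equation}
has the form $x_Q=A^{-1}(v'-\pi_i(x)_P)$ with $v'$ constant. The right side is bounded and continuous, so there is a solution by Brouwer's fixed point theorem.

(i): Fix $R\ge2$. Take $v=0$, and let the coordinates outside $Q$ range over $\{0,\frac1R,\dots,\frac{R-1}R\}$. This gives at least $R^{(n-m)d}$ points of $\TT^{nd}$ at which $F_i$ vanishes outside $o(d)$ coordinates. Their empirical measures approach $\Prob_\Gamma(X_F)$. By \eqref{E:int}, each point is within $\eps$ of at most $e^{\kappa(R\eps)d}$ of them. Letting $\eps\to0$ gives $h_\Sigma(X_F)\ge(n-m)\log R$, and $R$ was arbitrary.

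(ii): Let $\mathcal C$ be a set of coset representatives for $\ZZ^P/A\ZZ^Q$, so that $|\mathcal C|=|\Det A|$. For $y\in\TT^{nd}$ fix a lift $\tilde y$. For $k\in\mathcal C$, let $x^{y,k}$ be a solution of \eqref{E:solve} with $v=\tilde y_P+k$ which vanishes outside $Q$. Then $F_i(x^{y,k})=y$ outside $o(d)$ coordinates.

Suppose that $x^{y,k'}$ is within $\eps$ of $x^{y,k}$ on the torus. Write $x^{y,k'}=x^{y,k}+l+\Delta$ with $l\in\ZZ^Q$ and $\|\Delta\|\le\eps$. Since $\pi_i$ is periodic, \eqref{E:mod} shows that the integer vector $k'-k-Al$ has norm at most $\omega(\eps)$. Given $k$, this vector determines $k'$. Hence
\begin{equation}\label{E:mult}
|\{k'\in\mathcal C:x^{y,k'}\text{ is within $\eps$ of }x^{y,k}\text{ in }\TT^{nd}\}|\le e^{\kappa(\omega(\eps))d}.
\end{equation}

Apply Lemma \ref{L:local} to $w_i=\sum_{k\in\mathcal C}\delta_{x^{0,k}}$. We obtain an invariant measure $\mu$ on $X_F$. By \eqref{E:mult}, every neighborhood $\cO$ of $\mu$ satisfies $h(\cO,\eps)\ge\log\Det f-\kappa(\omega(\eps))$. Thus $h_{\Sigma,\mu}\ge\log\Det f$.

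Next let $\cK$ be a compact set of invariant measures, let $\cK'$ be the set of invariant $\mu$ with $F_*\mu\in\cK$, and let $\cO'$ be a neighborhood of $\cK'$. By compactness, there is a neighborhood $\cO$ of $\cK$ such that, for large $i$, $y\in\Omega_i(\cO)$ implies $x^{y,k}\in\Omega_i(\cO')$ for all $k$. Let $y$ range over an $\eps'$-separated subset of $\Omega_i(\cO)$, and suppose that $\omega(\eps)<\eps'/2$. For large $i$, points $x^{y,k}$ with different $y$ are more than $\eps$ apart, by \eqref{E:mod}. So \eqref{E:mult} gives
\[h(\cO',\eps)\ge h(\cO,\eps')+\log\Det f-\kappa(\omega(\eps)).\]
It follows that $h(\cK')\ge h(\cK)+\log\Det f$. Take $\cK=\Prob_\Gamma(Y)$ and $\cK=\{\theta\}$, and apply Lemma \ref{L:micro}.
\end{proof}

\subsection{Equality for Monotone Equations}

We use the following packing bound (\cite[Lemma 4.6]{LT}, \cite[Lemma 4.1]{H1}). If $B$ is an injective matrix and $4\delta<\eps$, then
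\begin{equation}\label{E:pack}
N_\eps(\{v:\|Bv\|\le\delta\})\le\prod_{s\le4\delta/\eps}s^{-1},
\end{equation}
where $s$ runs over the singular values of $B$.

\begin{proof}[Proof of Theorem \ref{T:top}(iii)]
Since $\phi$ is homotopic to the identity, $f=b^*b$, and only the upper bound remains. The kernel of $\sigma_i(b)$ has dimension $o(d)$. Append $o(d)$ distinct coordinate vectors as rows to obtain an injective integer matrix $B$. Then $\nu_B\to\nu_b$. Lift $\phi$ to an increasing map of $\RR$ with $\phi(t+1)=\phi(t)+1$. The map $H(x)=B^*\phi(Bx)$ lifts $F_i$ outside $o(d)$ coordinates, and $H(x+l)=H(x)+B^*Bl$ for $l\in\ZZ^{nd}$.

Fix $\eps'>0$ and $\eta\in(0,1)$, and let $\Pi$ be the product of the singular values of $B$ in $(0,\eta]$. We will choose $\eps>0$ below, and then $\delta<\eta\eps/4$. For a small neighborhood $\cO$ of $\Prob_\Gamma(X_F)$ and large $i$, every point of $\Omega_i(\cO)$ has a lift $x$ with
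\[H(x)=k+|B|v,\qquad\|Bv\|\le\delta,\]
where $k$ lies in a fixed set of $\Det(B^*B)$ coset representatives. By \eqref{E:pack}, the possible $v$ are covered by at most $\Pi^{-1}$ balls of radius $\eps$.

Suppose that $x$ and $x'$ give the same $k$ and the same ball, and put $u=B(x-x')$. Then
\[\langle\phi(Bx)-\phi(Bx'),u\rangle=\langle v-v',|B|(x-x')\rangle\le2\eps\|u\|.\]
For each $\gamma>0$ there is a $c>0$ with $(\phi(s)-\phi(t))(s-t)\ge c((s-t)^2-\gamma^2)$ for all real $s,t$. Therefore $\|u\|\le2\eps/c+\sqrt K\gamma$. Choose $\gamma$, and then $\eps$, so that this is less than $\eta\eps'/4$. A second use of \eqref{E:pack} gives
\[N_{\eps'}(\Omega_i(\cO))\le\Det(B^*B)\,\Pi^{-2}=\prod_{s>\eta}s^2.\]
Hence $h_\Sigma(X_F)\le2\int_{(\eta,\infty)}\log t\,d\nu_b$. This tends to $\log\Det(b^*b)$ as $\eta\to0$.
\end{proof}

\section{Determinants and Measure-Theoretic Entropy}

\subsection{Covering and Volume Lemmas}

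Call a $C^2$ map $G\colon\TT^N\to\TT^{N'}$ \emph{$K$-regular} if $N,N'\le Kd$, the operator norm of $DG$ is everywhere at most $K$, and the remainder $R=G(x+\Delta)-G(x)-DG(x)\Delta$, computed on lifts, satisfies
\[\|R\|_1\le K\|\Delta\|_2^2,\qquad\|R\|_2\le K\|\Delta\|_4^2.\]
If $F$ is smooth, then the $F_i$ are $K$-regular with $K$ independent of $i$. Indeed, $|R(j)|\le C\sum_{s\in S}|\Delta(\sigma_i(s)^{-1}j)|^2$ for a fixed finite set $S$.

\begin{lemma}[The Covering Lemma]\label{L:cover}
Let $G$ be $K$-regular, let $r$ be sufficiently small in terms of $K$, and put $\eta=r^{1/4}$. Let $W\subseteq\{\|G\|\le r^{7/4}\}$ have diameter at most $r$. Suppose that $\nu_{DG(x)}([0,\eta])\le a$ for some $x\in W$. Then $W$ is a union of at most
\[\exp\big(d\,[\,a\log(9/\eta)+\sqrt\eta\,]\big)\]
sets of diameter at most $r^{5/4}$.
\end{lemma}

\begin{proof}
Put $D=DG(x)$, and write a point of $W$ as $x+\Delta$ with $\|\Delta\|\le r$. Then $D\Delta+R=k+z$, where $k$ is an integer vector and $\|z\|\le2r^{7/4}$. The lift of $G$ is $K$-Lipschitz, so $\|k\|\le(K+2)r$, and $k$ has at most $(K+2)^2r^2d$ nonzero entries. Also $|R_j|>r^{7/4}$ for at most $K\eta d$ indices $j$. Let $E$ be the union of these two sets of indices, so that $|E|\le2K\eta d$. Let $D_E$ be $D$ with the rows in $E$ deleted. Then
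\[\|D_E\Delta\|\le(2+\sqrt K)r^{7/4}.\]

The spectral subspace of $|D_E|$ for $[0,\eta]$ has dimension at most $(a+2K\eta)d$. The vector $\Delta$ lies within $(2+\sqrt K)r^{3/2}\le r^{5/4}/4$ of its projection to this subspace. The ball of radius $r$ in the subspace is covered by at most $(9/\eta)^{(a+2K\eta)d}$ balls of radius $r^{5/4}/4$. Finally, there are at most $\exp(O(\eta\log\frac1\eta)d)$ choices of $E$. For small $r$, this factor times $(9/\eta)^{2K\eta d}$ is at most $e^{\sqrt\eta d}$.
\end{proof}

We will apply this lemma repeatedly at the scales
\[r_j=\eps^{(5/4)^j},\qquad\eta_j=r_j^{1/4}=r_j/r_{j+1}\qquad(j\ge0).\]
If $\eta_0\le1/9$, summing a geometric series gives $\sum_{j:\eta_j\ge t}\log(9/\eta_j)\le10|\log t|$ for $0<t\le\eta_0$. So every measure $\nu$ satisfies
\begin{equation}\label{E:U}
\sum_{j\ge0}\Big(\nu([0,\eta_j])\log\frac9{\eta_j}+\sqrt{\eta_j}\Big)\le U_\eps(\nu):=10\int_{[0,\eps^{1/4}]}|\log t|\,d\nu(t)+\sum_{j\ge0}\sqrt{\eta_j}.
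\end{equation}
In the situation of Lemma \ref{L:ui} we have $\lim_{\eps\to0}\limsup_kU_\eps(\nu_k)=0$.

\begin{lemma}[The Volume Lemma]\label{L:vol}
Let $G$ be $K$-regular and $\gamma\in(0,1)$. Let $\delta$ be sufficiently small in terms of $K$ and $\gamma$, suppose that $r^{7/4}\le\delta\le r$, and put $\eta=\gamma\delta/r$. If $\|G(x)\|\le\delta$, then
\[\vol\{x':\|x'-x\|\le r,\ \|G(x')\|\le\delta\}\le V_N(\delta)\exp\big(d\,[\,3K\gamma-\ell_\eta(\nu_{DG(x)})\,]\big).\]
\end{lemma}

\begin{proof}
Put $D=DG(x)$, and let $y$ be a lift of $G(x)$ with $\|y\|\le\delta$. Write $x'=x+\Delta$ with $\|\Delta\|\le r$. Then $y+D\Delta+R=k+z$, where $k$ is an integer vector and $\|z\|\le\delta$. As before, $k$ has at most $(K+2)^2r^2d$ nonzero entries. Since $r^2\le\delta^{8/7}$, at most $K\delta^{1/14}d$ entries of $R$ exceed $\delta^{15/14}$ in absolute value. Delete both sets of rows. Their union $E$ has size at most $2K\delta^{1/14}d$, and for small $\delta$,
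\[\|y_E+D_E\Delta\|^2+\eta^2\|\Delta\|^2\le(1+2\gamma)^2\delta^2.\]

For fixed $E$ this defines an ellipsoid of volume at most $V_N(\delta)(1+2\gamma)^N\Det(D_E^*D_E+\eta^2)^{-1/2}$. Deleting one row divides $\Det(D^*D+\eta^2)$ by at most $1+K^2/\eta^2$, and $\eta\ge\gamma\delta$. So passing from $D_E$ back to $D$ and summing over $E$ costs a factor $\exp(O(\delta^{1/14}\log\frac1{\gamma\delta})d)$. This is at most $e^{K\gamma d}$ for small $\delta$.
\end{proof}

\begin{lemma}\label{L:rho}
Suppose that there are sets $P_i$ of $(n-o(1))d$ coordinates such that $x\mapsto F_i(x)_{P_i}$ takes Haar measure to Haar measure. Then $\rho_\Sigma(F)\le0$, with equality if $m=n$.
\end{lemma}

\begin{proof}
The set $\{x:\|F_i(x)_{P_i}\|\le\delta\}$ has the volume of a $\delta$-ball in $\TT^{P_i}$. This lies between $e^{-\kappa(2\delta)d}V_{|P_i|}(\delta)$ and $V_{|P_i|}(\delta)$. By \eqref{E:ball}, $\rho_\delta\le0$. If $m=n$, the remaining coordinates change $\|F_i\|$ by $o(1)$, and so $\rho_\delta\ge-\kappa(2\delta)$.
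\end{proof}

\subsection{The Entropy Formula}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
Write $\Xi_i(\delta)=\{x:\|F_i(x)\|\le\delta\}$.

(i): Fix small $\eps,\eta,\gamma>0$, and let $\delta$ be much smaller. By Lemma \ref{L:spec}, there is a neighborhood $\cO$ of $\mu$ such that, for large $i$, every $x\in\Omega_i(\cO)$ satisfies
\[\|F_i(x)\|\le\gamma\delta,\qquad\ell_\eta(\nu_{DF_i(x)})\le\ell_\eta(\nu_\mu)+\gamma.\]
For such $x$, the ellipsoid
\[\mathcal E_x=\{\Delta:\|DF_i(x)\Delta\|^2+\eta^2\|\Delta\|^2\le(1-2\gamma)^2\delta^2\}\]
has volume at least $V_{nd}(\delta)(1-2\gamma)^{nd}e^{-d(\ell_\eta(\nu_\mu)+\gamma)}$. It is the image of a ball of radius $\delta$ under an operator of norm at most $1/\eta$.

A coordinate of a uniform point of that ball has fourth moment at most $3\delta^4$. By rotation invariance, the mean of $\|\Delta\|_4^4$ over $\mathcal E_x$ is at most $3n(\delta/\eta)^4$. So on at least half of $\mathcal E_x$ the remainder satisfies $\|R\|\le K\sqrt{6n}(\delta/\eta)^2\le\gamma\delta$, and there $x+\Delta\in\Xi_i(\delta)$.

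The projection of $x+\mathcal E_x$ to the torus is at most $e^{\kappa(2\delta/\eta)d}$-to-one. The images are disjoint for $\eps$-separated points $x$, since $2\delta/\eta<\eps$. Therefore
\[\rho_\delta\ge h(\cO,\eps)-\ell_\eta(\nu_\mu)-\gamma+n\log(1-2\gamma)-\kappa(2\delta/\eta).\]
Replace $h(\cO,\eps)$ by its infimum over neighborhoods of $\mu$. Then let $\delta\to0$, and finally let $\gamma,\eta,\eps\to0$.

(ii): For small $\delta$ we have $\rho_\delta>-\infty$. Apply Lemma \ref{L:local} to the restriction of volume to $\Xi_i(\delta)$, and call the resulting measure $\mu_\delta$. Choose a sequence $\delta\to0$ along which $\mu_\delta$ converges to some $\mu$. Then $\mu$ is carried by $X_F$, so $J(\mu_\delta)\to J(\mu)>-\infty$ by hypothesis.

Fix small $\eps,\gamma>0$ and a neighborhood $\cO$ of $\mu$. Take $\delta$ in our sequence so small that $\mu_\delta\in\cO$, $J(\mu_\delta)$ is finite, $\delta\le\eps^{7/4}$ and Lemma \ref{L:vol} applies. Let $k$ be the first index with $r_k^{7/4}<\delta$. Then $r_k\ge r_{k-1}^{7/4}\ge\delta$. Put $\eta=\gamma\delta/r_k$.

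Let $\cO'\subseteq\cO$ be a neighborhood of $\mu_\delta$, and let $W=\Xi_i(\delta)\cap\Omega_i(\cO')$. Given $\gamma'>0$, Lemma \ref{L:spec} lets us choose $\cO'$ so that, for large $i$ and all $x\in W$,
\[\nu_{DF_i(x)}([0,\eta_j])\le\nu_{\mu_\delta}([0,\eta_j])+\gamma'\quad(j<k),\qquad\ell_\eta(\nu_{DF_i(x)})\ge J(\mu_\delta)-\gamma.\]
Divide $W$ into at most $N_{\eps/2}(\Omega_i(\cO))$ sets of diameter at most $\eps$, and apply Lemma \ref{L:cover} at the scales $r_0,\dots,r_{k-1}$. If $\gamma'$ is small enough, \eqref{E:U} shows that $W$ is a union of at most
\[N_{\eps/2}(\Omega_i(\cO))\exp\big(d\,[U_\eps(\nu_{\mu_\delta})+\gamma]\big)\]
sets of diameter at most $r_k$. Lemma \ref{L:vol} bounds the volume of each of them. By the choice of $\mu_\delta$, we conclude that
\[\rho_\delta\le h(\cO,\eps/2)-J(\mu_\delta)+U_\eps(\nu_{\mu_\delta})+(3K+2)\gamma.\]
Let $\delta\to0$ along the sequence, take the infimum over $\cO$, and let $\gamma,\eps\to0$. By Lemma \ref{L:ui} we get $\rho_\Sigma(F)\le h_{\Sigma,\mu}-J(\mu)$. Part (i) gives equality.

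(iii): We check the hypothesis of Lemma \ref{L:rho}. If $F=L_f$ with $\lambda(f)$ injective, then $\sigma_i(f)$ has rank $(n-o(1))d$. A maximal independent set of rows defines a surjective homomorphism of tori, which preserves Haar measure.

If $\Gamma$ is amenable, we use the quasitiling of sofic approximations \cite[Section 4]{KL2}. It divides all but $o(d)$ points into disjoint tiles, each a faithful copy of a finite subset of $\Gamma$, with these subsets increasingly invariant as $i\to\infty$. Let $P_i$ consist of the equations at those points whose window lies within their own tile. These are all but $o(d)$ of the equations. Since $F$ preserves Haar measure, their values are jointly uniform within each tile. Different tiles involve disjoint sets of variables, so all the values are jointly uniform.
\end{proof}

\section{Applications}

\subsection{Coupled Map Lattices}

\begin{proof}[Proof of Theorem \ref{T:lattice}]
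(i): The linear part of $F$ is $u-g$, where $u$ generates $\ZZ$. The Brown measure \cite{Br} is characterized by $\log\Det(w-g)=\int\log|w-z|\,d\beta_g(z)$ for $w\in\mathbb C$. The Fourier transform in $u$ and Jensen's formula give
\[\ell(\nu_{u-g})=\int_0^1\log\Det(e^{2\pi it}-g)\,dt=\int\log^+|z|\,d\beta_g(z).\]
This is finite, so $\lambda(u-g)$ is injective, and Theorem \ref{T:top}(ii) applies.

(ii): In a product approximation, $F_i(x)_t=x_{t+1}-T_i(x_t)$ for $t\in\ZZ/L_i\ZZ$. The map
\[x\mapsto(x_0,F_i(x)_0,\dots,F_i(x)_{L_i-2})\]
is a composition of shears, so it preserves Haar measure. Hence $\rho_\Sigma(F)=0$ by Lemma \ref{L:rho}, and Theorem \ref{T:smooth}(i) applies.

(iii): We first count orbit segments of a fixed length $L$, and then concatenate them. By nonsingularity, there are a constant $C$ and sets $W_i\subseteq\TT^{nc_i}$ of volume at least $e^{-Cc_i}$ whose empirical measures converge uniformly to the law of $x_0$. Normalize with $d=c_iL$, put $N=nc_i(L+1)$ and $N'=nc_iL$, and define
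\[G\colon\TT^N\to\TT^{N'},\qquad G(x_0,\dots,x_L)=(x_{t+1}-T_i(x_t))_{0\le t<L}.\]
This map is $K$-regular with $K$ independent of $i$ and $L$. Let
\[O_i=\{(w,T_iw,\dots,T_i^Lw):w\in W_i\},\qquad h_L(\eps)=\liminf_{i\to\infty}\frac1d\log N_{\eps/2}(O_i).\]

\emph{Step 1: the spectral measures.} Let $p$ be the projection onto the times $0,\dots,L-1$, and write $D=DF(x)$. Define $\nu_L$ in the same way as $\nu_\mu$, using the operator $(pDD^*p)^{1/2}$ and averaging over the sites $(e,t)$ with $0\le t<L$. The moment argument of Lemma \ref{L:spec} shows that, uniformly for $x\in O_i$,
\begin{equation}\label{E:nuL}
\nu_{DG(x)}\to\nu_L+\frac nL\delta_0\qquad\text{as }i\to\infty.
\end{equation}
The atom accounts for the excess $N-N'$ of columns over rows. Since $\mu$ is invariant, $|D|$ and $|D^*|$ have the same spectral measure. Comparing moments again gives $\nu_L\to\nu_\mu$ as $L\to\infty$.

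The columns of $DG$ belonging to $x_1,\dots,x_L$ form a unipotent matrix, so $\Det(DG\,DG^*)\ge1$. Upper semicontinuity gives $\ell(\nu_L)\ge0$, and then $J(\mu)\ge\limsup_L\ell(\nu_L)\ge0$. In the other direction, operator concavity of the logarithm gives
\[\log\big(p(DD^*+\eta^2)p\big)\ge p\log(DD^*+\eta^2)p\]
on the range of $p$. Integrating diagonal entries and letting $\eta\to0$ shows that $\ell(\nu_L)\ge J(\mu)$. Thus $\ell(\nu_L)\to J(\mu)$, and Lemma \ref{L:ui} applies to the sequence $\nu_L$.

\emph{Step 2: counting segments.} Fix small $\eps,\gamma>0$, let $L$ be large, and put
\[k=\lceil\sqrt L\,\rceil,\qquad r=r_k,\qquad\delta=r^{3/2},\qquad\eta=\gamma\delta/(2r).\]
Note that $r$ tends to zero faster than exponentially in $L$. Below, $o(1)$ denotes a quantity which tends to zero as $i\to\infty$ and then $L\to\infty$.

Let $\Xi=\{x:x_0\in W_i,\ \|G(x)\|\le\delta\}$. The map $x\mapsto(x_0,G(x))$ preserves Haar measure, so \eqref{E:int} and \eqref{E:ball} give
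\begin{equation}\label{E:a}
\frac1d\log\frac{\vol\Xi}{V_N(\delta)}\ge\frac nL\log\frac1\delta-o(1).
\end{equation}
Since $T_i$ is uniformly Lipschitz, each point of $\Xi$ is within $e^{O(L)}\delta\le r$ of $O_i$.

The map $G$ vanishes on $O_i$, so Lemma \ref{L:cover} applies to subsets of $O_i$ at every scale. We have $\sum_{j<k}\log(9/\eta_j)=\log(\eps/r)+k\log9$, and $k/L\to0$. By \eqref{E:nuL} and \eqref{E:U}, the set $O_i$ is a union of $M$ sets of diameter at most $r$, where
\begin{equation}\label{E:b}
\frac1d\log M\le\frac1d\log N_{\eps/2}(O_i)+\frac nL\log\frac1r+U_\eps(\nu_L)+o(1).
\end{equation}
Hence $\Xi$ is covered by $M$ balls of radius $2r$ centered in $O_i$. By Lemma \ref{L:vol} and \eqref{E:nuL}, the part $\Xi'$ of $\Xi$ in one such ball satisfies
\begin{equation}\label{E:c}
\frac1d\log\frac{\vol\Xi'}{V_N(\delta)}\le\frac nL\log\frac r\delta-\ell(\nu_L)+3K\gamma+o(1).
\end{equation}
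When we combine \eqref{E:a}, \eqref{E:b} and \eqref{E:c}, the terms involving $r$ and $\delta$ cancel. As $\gamma$ was arbitrary,
\begin{equation}\label{E:hL}
\liminf_{L\to\infty}h_L(\eps)\ge J(\mu)-\limsup_{L\to\infty}U_\eps(\nu_L).
\end{equation}

\emph{Step 3: concatenation.} Let $S$ be an $\eps/2$-separated subset of $O_i$ of maximal size, and let $q=\lfloor L_i/(L+1)\rfloor$. A word in $S^q$, padded with zeros, is a point of $\TT^{nc_iL_i}$. Given a neighborhood $\cO$ of $\mu$, all these points lie in $\Omega_i(\cO)$ if $L$, and then $i$, is large.

Fix $\alpha\in(0,1)$. A greedy choice gives at least $2^{-q}|S|^{(1-\alpha)q}$ words, any two of which differ in more than $\alpha q$ places. For large $i$, the corresponding points are $(\eps\sqrt\alpha/4)$-separated in the metric normalized by $c_iL_i$. Therefore
\[h(\cO,\eps\sqrt\alpha/4)\ge(1-\alpha)\liminf_{L\to\infty}h_L(\eps).\]
Take the infimum over $\cO$, and let $\alpha,\eps\to0$. By \eqref{E:hL} and Lemma \ref{L:ui}, $h_{\Sigma,\mu}\ge J(\mu)$. Part (ii) gives equality.
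\end{proof}

\subsection{Nonlinear Harmonic Models}

Let $\Gamma$ be an infinite sofic group with a finite generating set $S$. Let $b$ be the column $(1-s)_{s\in S}$. Then $\lambda(b)$ is injective, $b^*b$ is the Laplacian of the Cayley graph, and $\log\Det(b^*b)$ is its tree entropy \cite{Ly}. The linear system $X_{b^*b}$ is the harmonic model studied in \cite{BL}. Theorem \ref{T:top} gives the following.

\begin{cor}
For every continuous $v\colon\TT\to\RR$, the set of solutions $x\in\TT^\Gamma$ of the Frenkel--Kontorova equation
\[\sum_{s\in S}\big(2x(g)-x(gs)-x(gs^{-1})\big)+v(x(g))=0\qquad(g\in\Gamma)\]
has sofic entropy at least the tree entropy. For every orientation-preserving homeomorphism $\phi$ of $\TT$, the set of solutions of
\[\sum_{s\in S}\Big(\phi\big(x(g)-x(gs)\big)-\phi\big(x(gs^{-1})-x(g)\big)\Big)=0\qquad(g\in\Gamma)\]
has sofic entropy equal to the tree entropy.
\end{cor}

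\subsection{Failure of Equality Without Continuity}

The next example is a version on the torus of the classical figure-eight attractor.

\begin{proposition}\label{P:eight}
For $\Gamma=\ZZ$ and $m=n=2$, there is a smooth $F$ with $\rho_\Sigma(F)=0$ such that $h_{\Sigma,\mu}-J(\mu)\le-4\pi^2$ for every invariant measure $\mu$ on $X_F$.
\end{proposition}

\begin{proof}
Let $H(s,t)=\sin2\pi s\,\sin2\pi t$. Let $T$ be the time-one map of the vector field $(\partial_tH,-\partial_sH)-H\nabla H$ on $\TT^2$, and put $F(x)_k=x_{k+1}-T(x_k)$. This map preserves Haar measure, so $\rho_\Sigma(F)=0$ by Theorem \ref{T:smooth}(iii).

The derivative of $H^2$ along the flow is $-2H^2|\nabla H|^2$. The set $\{H=0\}$ consists of four saddles and orbits joining them. So every $T$-invariant measure is carried by the eight critical points of $H$, and $h_{\Sigma,\mu}\le0$. At each critical point, the linearized vector field has an eigenvalue with real part $4\pi^2$. For the point mass at a fixed point $a$, Jensen's formula gives $J=\sum\log^+|z|$, summed over the eigenvalues $z$ of $DT(a)$. Since $J$ is affine, $J(\mu)\ge4\pi^2$ for every invariant $\mu$ on $X_F$.
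\end{proof}

\section{Remaining Questions}

Theorem \ref{T:top}(ii) does not extend to all manifolds in place of $\TT^n$. The map $z\mapsto z^2$ of the Riemann sphere, applied in each coordinate, has degree two at each site and only one zero. Nielsen theory suggests the following.

\begin{question}
Does Theorem \ref{T:top}(ii) hold for compact nilmanifolds, with $f$ the map induced on the graded Lie algebra?
\end{question}

Our proof that $\rho_\Sigma(F)=0$ for maps preserving Haar measure uses amenability. For nonamenable groups we have computed this constant only for linear maps, and for lattices with product approximations.

\begin{question}
For which smooth maps $F$ is $\rho_\Sigma(F)=0$ for every sofic approximation $\Sigma$?
\end{question}

\end{document}
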